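\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\calL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Powers of strongly Kreiss bounded operators]{A Short Proof of the Growth Bound for Strongly Kreiss Bounded Operators in UMD Spaces}
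\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Lorist and Veraar bounded the powers of a strongly Kreiss bounded operator in terms of upper and lower Fourier decompositions of the underlying Banach space. We give a short proof of their theorem in its general form. It consists of one comparison between blocks of an orbit, obtained from Chebyshev's inequality, and a telescoping product. Only decompositions into intervals of equal length are needed. As a consequence, the sharp polynomial rate known for $L^p$-spaces extends to non-commutative $L^p$-spaces.
\end{abstract}

\keywords{Strongly Kreiss bounded, growth of powers, UMD space, Fourier decompositions, Poisson distribution}
\subjclass[2020]{Primary: 47A30, Secondary: 47D03, 42A61, 46L52}
\maketitle

\section{Introduction}

Let $X$ be a nonzero complex Banach space. We call $T\in\calL(X)$ \emph{strongly Kreiss bounded with constant $K_s$} if its spectrum lies in the closed unit disc and
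\[
\|(\lambda-T)^{-k}\|\le \frac{K_s}{(|\lambda|-1)^k},\qquad |\lambda|>1,\ k\ge 1 .
\]
For $\xi\neq0$ and $k>|\xi|$, the choice $\lambda=k/\xi$ gives $\|(1-\xi T/k)^{-k}\|\le K_s(1-|\xi|/k)^{-k}$. Letting $k\to\infty$, we get the well-known estimate
\begin{equation}\label{eq:exp}
\|\ee^{\xi T}\|\le K_s\,\ee^{|\xi|},\qquad \xi\in\C .
\end{equation}
In particular $K_s\ge1$, and $\|T\|\le \ee K_s$ by Cauchy's formula on the unit circle.

How fast $\|T^n\|$ can grow under this condition depends on the geometry of $X$:
\begin{itemize}
\item In any Banach space $\|T^n\|=O(\sqrt n)$, and this is optimal (Lubich and Nevanlinna \cite{LN}).
\item In a Hilbert space $\|T^n\|=O((\log n)^\beta)$ for some $\beta$ depending on $T$, and arbitrarily large $\beta$ occur (Cohen, Cuny, Eisner and Lin \cite{CCEL}).
\item In $L^p$ with $1<p<\infty$ one has $\|T^n\|=O(n^{|\frac12-\frac1p|}(\log n)^\beta)$, with optimal power of $n$ (Arnold and Cuny \cite{AC}). For positive $T$ the power of $n$ can be dropped (Arnold \cite{Apos}).
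\item In a UMD space $\|T^n\|=O(n^\alpha)$ for some $\alpha<\frac12$ (Deng, Lorist and Veraar \cite{DLV}).
\end{itemize}
The last result is derived from the following theorem, which is the main result of \cite{DLV}. Here $D_I$ is the Fourier projection onto an interval $I\subseteq\Z$, and $\|\cdot\|_p$ is the norm of $L^p(\T;X)$.

\begin{theorem}[{\cite[Theorem 3.1]{DLV}}]\label{thm:DLV}
Let $p,q_0,q_1\in(1,\infty)$, $\gamma_0\in[0,1/q_0')$ and $\gamma_1\in[0,1/q_1)$. Assume that there are $U,L>0$ such that
\begin{align}
\|f\|_p&\le U(\#\cI)^{\gamma_0}\Big(\sum_{I\in\cI}\|D_If\|_p^{q_0}\Big)^{1/q_0},\label{eq:upper}\\
\Big(\sum_{I\in\cI}\|D_If\|_p^{q_1}\Big)^{1/q_1}&\le L(\#\cI)^{\gamma_1}\|f\|_p\label{eq:lower}
\end{align}
whenever $\cI$ is a finite family of disjoint intervals and $f$ is an $X$-valued trigonometric polynomial with Fourier support in their union. If $T\in\calL(X)$ is strongly Kreiss bounded with constant $K_s$, then
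\[
\|T^n\|\le C\,n^{\frac12(\frac1{q_0}-\frac1{q_1}+\gamma_0+\gamma_1)}(\log(n+2))^\beta,\qquad n\ge1,
\]
where $C,\beta>0$ depend only on $K_s$ and on the constants and exponents in \eqref{eq:upper} and \eqref{eq:lower}.
\end{theorem}

The case $\gamma_0=\gamma_1=0$ is \cite[Theorem 1.1]{DLV}. Our aim is to give a simpler proof of Theorem \ref{thm:DLV}.

The proof in \cite{DLV} extends those in \cite{CCEL,AC} and studies the blocks $\sum_{k\in I}\ee^{2\pi ikt}T^kx$. It starts from an a priori bound for them, which comes from the uniform Kreiss boundedness of $T$ \cite{GZ,MSZ} and from \cite{LN}. It then applies an exponential of $T$ to a block, and removes the resulting weights with Stirling's formula, a bound on the variation of their reciprocals and the vector-valued Marcinkiewicz theorem. This improves the exponent in the a priori bound. The improvement is iterated for $T$ and, after dualizing \eqref{eq:lower}, for $T^*$. Finally the number of iterations is optimized and the two estimates are paired.

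We keep the blocks, the action of the exponential on them, and the passage between the scales $m$ and $m^2$. These ideas are due to \cite{CCEL,AC,DLV}. The rest is replaced by two observations.
\begin{enumerate}[(i)]
\item The normalized exponential translates a block by a Poisson random variable. By Chebyshev's inequality, the translate covers a prescribed shorter block with high probability, and the exceptional event is absorbed into the left-hand side. So the weights need not be computed or inverted.
\item The resulting comparison holds between \emph{any} two nearby blocks of one orbit, not only for a block starting at $x$. Hence \eqref{eq:upper} can be applied at the beginning of $x,Tx,\dots,T^nx$ and \eqref{eq:lower} at its end, and the estimates telescope. No a priori bound, duality or optimization is needed.
\end{enumerate}
The use of the Poisson variance in (i) is in the spirit of Chernoff's $\sqrt n$-lemma \cite{Ch}. As for (ii), lower estimates for blocks that grow backwards from $T^nx$ were used for Kreiss bounded operators, with geometrically increasing lengths, by Arnold \cite{Agap} and by Coine, Laforge and Ricard \cite{CLR}.

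\medskip

Section \ref{sec:dec} isolates what we use of \eqref{eq:upper} and \eqref{eq:lower}, and Section \ref{sec:main} contains the proof. These two sections rely on no external results. In Section \ref{sec:int} we use the weaker hypotheses to answer \cite[Problem 5.5]{DLV} on non-commutative $L^p$-spaces. Section \ref{sec:open} records a remaining question.

\section{Fourier Decompositions}\label{sec:dec}

Let $\T=[0,1]$ and $e_k(t):=\ee^{2\pi ikt}$. All intervals below are finite intervals of integers, and the \emph{length} of an interval is its number of elements. For $f\in L^p(\T;X)$ we write $D_If:=\sum_{k\in I}e_k\widehat f(k)$.

\begin{definition}\label{def:eq}
Let $p\in(1,\infty)$ and $a,b\in\R$. We say that $X$ has \emph{equal-length $L^p$-decompositions with exponents $(a,b)$} if there are an integer $R\ge1$ and constants $U,L\ge1$ with the following properties.
\begin{enumerate}[(1)]
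\item For every interval $I$ and every $f\in L^p(\T;X)$,
\begin{equation}\label{eq:R}
\|D_If\|_p\le R\|f\|_p .
\end{equation}
\item If $I_1,\dots,I_r$ are consecutive intervals of equal length and $\widehat f$ is supported in their union, then
\begin{equation}\label{eq:E}
L^{-1}r^{b}\min_{1\le j\le r}\|D_{I_j}f\|_p\le\|f\|_p\le U r^{a}\max_{1\le j\le r}\|D_{I_j}f\|_p .
\end{equation}
\end{enumerate}
\end{definition}

The hypotheses of Theorem \ref{thm:DLV} give these properties with
\begin{equation}\label{eq:ab}
a=\tfrac1{q_0}+\gamma_0,\qquad b=\tfrac1{q_1}-\gamma_1 .
\end{equation}
Indeed, we may assume $U,L\ge1$. Bounding each term in \eqref{eq:upper} by the largest and each term in \eqref{eq:lower} by the smallest gives \eqref{eq:E}. The Fourier support of a trigonometric polynomial is covered by $I$ and two adjacent intervals. So \eqref{eq:lower} gives \eqref{eq:R} with $R=\lceil 3L\rceil$ for polynomials, and by density for all $f$.

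\section{Main Result on UMD Banach Spaces}\label{sec:main}

\subsection{Statement of the result}
By \eqref{eq:ab}, the following theorem contains Theorem \ref{thm:DLV}.

\begin{theorem}\label{thm:main}
Let $X$ have equal-length $L^p$-decompositions with exponents $(a,b)$ and constants $R,U,L$. Let $T\in\calL(X)$ be strongly Kreiss bounded with constant $K_s$. Then
\[
\|T^n\|\le C\,n^{\frac{a-b}2}(\log(n+2))^\beta,\qquad n\ge1,
\]
where $\beta=\log_2(16R^2K_s^2UL)$ and $C$ depends only on $a,b,R,U,L$ and $K_s$.
\end{theorem}

For a Hilbert space, Parseval's identity allows $p=2$, $a=b=\frac12$ and $R=U=L=1$. This gives the logarithmic bound of \cite{CCEL} with $\beta=4+2\log_2K_s$.

\subsection{A preparatory lemma}
Let $X$ and $T$ be as in Theorem \ref{thm:main} and fix $x\in X$. Put $\kappa:=32R$ and $A:=4RK_s$, and define
\[
f_I:=\sum_{k\in I}e_kT^kx,\qquad I\subseteq\N_0\text{ finite}.
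\]

\begin{lemma}\label{lem:key}
Let $m\ge1$ be an integer and let $I,J\subseteq\N_0$ be intervals of length $\kappa m$ with $\min I\le\min J$. If both lie in one interval of length at most $\kappa m^2$, then
\[
\|f_J\|_p\le A\|f_I\|_p .
\]
\end{lemma}

\begin{proof}
Put $h:=8Rm$, so that $I=[i,i+4h)$ for some $i$. Let $J'=[j,j+2h)$ be either half of $J$. It suffices to show that $\|f_{J'}\|_p\le2RK_s\|f_I\|_p$.

Let $N$ be a Poisson random variable with mean, and hence variance, $s:=\max\{j-i-h,0\}\le\kappa m^2$. If $j-i\le h$, then $N=0$ and $J'\subseteq I+N$. Otherwise, $J'\subseteq I+N$ holds precisely when $|N-s|\le h$. In both cases Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\P(J'\not\subseteq I+N)\le\frac{s}{h^2}\le\frac{32Rm^2}{64R^2m^2}=\frac1{2R}.
\end{equation}
Since $f_{I+k}=(e_1T)^kf_I$, we have
\[
\E f_{I+N}=\ee^{-s}\sum_{k\ge0}\frac{s^k}{k!}(e_1T)^kf_I=\ee^{-s}\ee^{se_1T}f_I ,
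\]
where the series converges absolutely in $L^p(\T;X)$. Applying \eqref{eq:exp} at each point of $\T$ yields $\|\E f_{I+N}\|_p\le K_s\|f_I\|_p$.

Now take expectations in the identity
\[
f_{J'}=D_{J'}f_{I+N}+D_{J'\setminus(I+N)}f_{J'} .
\]
The set $J'\setminus(I+N)$ is empty outside the event in \eqref{eq:cheb}. On that event it is an interval, because $I+N$ is longer than $J'$. Hence \eqref{eq:R} gives
\begin{align*}
\|f_{J'}\|_p&\le R\,\|\E f_{I+N}\|_p+\P(J'\not\subseteq I+N)\,R\,\|f_{J'}\|_p\\
&\le RK_s\|f_I\|_p+\tfrac12\|f_{J'}\|_p ,
\end{align*}
and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Since $\|T\|\le\ee K_s$, we may assume $n\ge4\kappa$. Let $M$ be the smallest power of two with $\kappa M^2>n$. Then $M\ge4$ and $\kappa M\le\kappa M^2/4\le n$. For integers $1\le m\le M$, consider the first and the last block of length $\kappa m$ in $[0,n]$:
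\[
u(m):=\|f_{[0,\kappa m)}\|_p,\qquad v(m):=\|f_{(n-\kappa m,n]}\|_p .
\]
As $[0,n]$ has length at most $\kappa M^2$, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:top}
v(M)\le A\,u(M).
\end{equation}

Let $1\le r\le m$ be integers with $rm\le M$. Cut each of $[0,\kappa rm)$ and $(n-\kappa rm,n]$ into $r$ intervals of length $\kappa m$. By Lemma \ref{lem:key}, every piece $J$ of the former satisfies $\|f_J\|_p\le Au(m)$, and every piece $I$ of the latter satisfies $v(m)\le A\|f_I\|_p$. So \eqref{eq:E} gives
\begin{equation}\label{eq:step}
u(rm)\le AU\,r^a\,u(m),\qquad v(m)\le AL\,r^{-b}\,v(rm).
\end{equation}

Put $m_j:=\min\{2^{2^j},M\}$ and let $d\ge1$ be the first index with $m_d=M$. Each ratio $r=m_{j+1}/m_j$ is an integer not exceeding $m_j$, so \eqref{eq:step} applies with $m=m_j$ for $0\le j<d$. The product of these ratios is $M/2$. Together with \eqref{eq:top}, this gives
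\[
v(2)\le(AL)^d\big(\tfrac M2\big)^{-b}v(M)\le A\,(A^2UL)^d\big(\tfrac M2\big)^{a-b}u(2).
\]

Since $T^nx$ is a Fourier coefficient of $f_{(n-2\kappa,n]}$, we have $\|T^nx\|\le v(2)$. Also $u(2)\le2\kappa(\ee K_s)^{2\kappa}\|x\|$. Finally, $n/\kappa<M^2\le4n/\kappa$ and $2^{2^d}=m_{d-1}^2<M^2\le n$, so that
\[
(A^2UL)^d=2^{d\beta}\le(\log_2n)^\beta .
\]
Therefore $\|T^nx\|\le C\,n^{\frac{a-b}2}(\log(n+2))^\beta\|x\|$.
\end{proof}

\section{Results in Interpolation Spaces}\label{sec:int}

This section is not needed for Theorem \ref{thm:DLV}. It shows what is gained by working with intervals of equal length. We use two standard facts.
\begin{itemize}
\item If $X$ is UMD and $1<p<\infty$, then the Riesz projection is bounded on $L^p(\T;X)$, and hence \eqref{eq:R} holds (see \cite[Chapter 5]{HNVW}).
\item For an interpolation couple $(X_0,X_1)$, $\theta\in(0,1)$ and $p_0,p_1\in[1,\infty]$ not both infinite,
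\[
[L^{p_0}(S;X_0),L^{p_1}(S;X_1)]_\theta=L^p(S;[X_0,X_1]_\theta)
\]
isometrically, where $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ (see \cite[Theorem 2.2.6]{HNVW}).
\end{itemize}

In \cite[Corollary 3.3]{DLV} the space $Y$ below is assumed to be UMD, and a smaller exponent is obtained. That assumption excludes the endpoints $L^1$ and $L^\infty$, which are the ones that give sharp rates.

\begin{theorem}\label{thm:int}
Let $(Y,H)$ be an interpolation couple of a Banach space and a Hilbert space, let $\theta\in(0,1)$, and assume that $X:=[Y,H]_\theta$ is UMD. If $T\in\calL(X)$ is strongly Kreiss bounded with constant $K_s$, then there are $C,\beta>0$ depending only on $X$, $\theta$ and $K_s$ such that
\[
\|T^n\|\le C\,n^{\frac{1-\theta}2}(\log(n+2))^\beta,\qquad n\ge1 .
\]
\end{theorem}

The proof uses de la Vall\'ee Poussin multipliers, a classical device for intervals of equal length (see \cite{HTY}).

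\begin{proof}
Let $\frac1p=1-\frac\theta2$, so that $\frac1p-\frac1{p'}=1-\theta$. By Theorem \ref{thm:main} it suffices to verify \eqref{eq:E} with $a=\frac1p$ and $b=\frac1{p'}$.

Let $I_1,\dots,I_r$ be consecutive intervals of length $m$, and let $W_j$ be the Fourier multiplier with symbol $w_j:=\frac1m\one_{I_j}*\one_{(-m,m)}$. Then $w_j=1$ on $I_j$ and $0\le w_j\le1$, and $\sum_jw_j^2\le\sum_jw_j\le2$. The kernel of $W_j$ is $\frac1m\big(\sum_{k\in I_j}e_k\big)\big(\sum_{|k|<m}e_k\big)$, which has $L^1$-norm at most $\sqrt2$ by the Cauchy--Schwarz inequality.

By Young's inequality in $L^1(\T;Y)$ and Parseval's identity in $L^2(\T;H)$, the map $f\mapsto(W_jf)_{j=1}^r$ has norm at most $\sqrt2$ as an operator
\[
L^1(\T;Y)\to\ell^\infty_r(L^1(\T;Y))\quad\text{and}\quad L^2(\T;H)\to\ell^2_r(L^2(\T;H)).
\]
For the same reasons, $(g_j)_{j=1}^r\mapsto\sum_jW_jg_j$ has norm at most $\sqrt2$ as an operator
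\[
\ell^1_r(L^1(\T;Y))\to L^1(\T;Y)\quad\text{and}\quad \ell^2_r(L^2(\T;H))\to L^2(\T;H).
\]
Interpolating, we obtain for $f,g_j\in L^p(\T;X)$
\[
\Big(\sum_j\|W_jf\|_p^{p'}\Big)^{\frac1{p'}}\le\sqrt2\,\|f\|_p,\qquad
\Big\|\sum_jW_jg_j\Big\|_p\le\sqrt2\,\Big(\sum_j\|g_j\|_p^p\Big)^{\frac1p}.
\]
If $\widehat f$ is supported in $\bigcup_jI_j$, then $D_{I_j}f=D_{I_j}W_jf$ and $f=\sum_jW_jD_{I_j}f$. Hence \eqref{eq:E} holds with $L=\sqrt2R$ and $U=\sqrt2$.
\end{proof}

\begin{corollary}[Non-commutative $L^q$-spaces]\label{cor:nc}
Let $\cM$ be a von Neumann algebra with a normal faithful semifinite trace and let $q\in(1,\infty)$. If $T\in\calL(L^q(\cM))$ is strongly Kreiss bounded with constant $K_s$, then there are $C,\beta>0$ depending only on $q$ and $K_s$ such that
\[
\|T^n\|\le C\,n^{|\frac12-\frac1q|}(\log(n+2))^\beta,\qquad n\ge1 .
\]
\end{corollary}

\begin{proof}
The case $q=2$ was noted after Theorem \ref{thm:main}. The space $L^q(\cM)$ is UMD, with a constant depending only on $q$. It equals $[L^1(\cM),L^2(\cM)]_{2/q'}$ if $q<2$ and $[\cM,L^2(\cM)]_{2/q}$ if $q>2$; see \cite[Sections 2 and 7]{PX} for these facts. In both cases $\frac{1-\theta}2=|\frac12-\frac1q|$, and Theorem \ref{thm:int} applies.
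\end{proof}

This answers \cite[Problem 5.5]{DLV}. For commutative $\cM$ it gives \cite[Theorem 1.1]{AC} without the use of Rubio de Francia's inequality. The power of $n$ is optimal already on $\ell^q(\Z)$, by \cite[Proposition 1.2]{AC}.

\section{An Open Problem}\label{sec:open}

The UMD property enters Theorem \ref{thm:int} only through \eqref{eq:R}, whereas the multipliers $W_j$ are bounded for every Banach space. We do not know whether smooth cut-offs can replace the sharp ones throughout Section \ref{sec:main}.

\begin{problem}
Does Theorem \ref{thm:int} remain true if $X$ is not assumed to be UMD?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Agap} L.~Arnold. Polynomial gaps below linear growth for Kreiss bounded semigroups and operators. arXiv:2608.13397, 2026.

\bibitem{Apos} L.~Arnold. Positive strongly Kreiss bounded operators on $L^p$-spaces have logarithmic power growth. arXiv:2609.27771, 2026.

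\bibitem{AC} L.~Arnold and C.~Cuny. On the growth rate of powers of a strongly Kreiss bounded operator on an $L^p$-space. \emph{Studia Math.}; arXiv:2302.14135.

\bibitem{Ch} P.~R. Chernoff. Note on product formulas for operator semigroups. \emph{J. Funct. Anal.}, 2:238--242, 1968.

\bibitem{CCEL} G.~Cohen, C.~Cuny, T.~Eisner, and M.~Lin. Resolvent conditions and growth of powers of operators. \emph{J. Math. Anal. Appl.}, 487(2):124035, 2020.

\bibitem{CLR} C.~Coine, M.~Laforge, and \'E.~Ricard. Schur tests and estimates for positive semigroups on non commutative $L_p$. arXiv:2609.09339, 2026.

\bibitem{DLV} C.~Deng, E.~Lorist, and M.~Veraar. Strongly Kreiss bounded operators in UMD Banach spaces. \emph{Semigroup Forum}, 108, 2024; arXiv:2311.01436.

\bibitem{GZ} A.~Gomilko and J.~Zem\'anek. On the uniform Kreiss resolvent condition. \emph{Funct. Anal. Appl.}, 42:230--233, 2008.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach Spaces. Volume I: Martingales and Littlewood--Paley Theory}. Springer, 2016.

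\bibitem{HTY} T.~Hyt\"onen, J.~L. Torrea, and D.~V. Yakubovich. The Littlewood--Paley--Rubio de Francia property of a Banach space for the case of equal intervals. arXiv:0807.2981, 2008.

\bibitem{LN} C.~Lubich and O.~Nevanlinna. On resolvent conditions and stability estimates. \emph{BIT}, 31:293--313, 1991.

\bibitem{MSZ} A.~Montes-Rodr\'iguez, J.~S\'anchez-\'Alvarez, and J.~Zem\'anek. Uniform Abel--Kreiss boundedness and the extremal behaviour of the Volterra operator. \emph{Proc. London Math. Soc.}, 91:761--788, 2005.

\bibitem{PX} G.~Pisier and Q.~Xu. Non-commutative $L^p$-spaces. In \emph{Handbook of the Geometry of Banach Spaces, Vol.~2}, pages 1459--1517. North-Holland, 2003.

\end{thebibliography}

\end{document}
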